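# Berry–Esseen bounds and a critical time for Anderson models with time-independent Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spatial averages of the parabolic and hyperbolic Anderson models driven by time-independent Lévy noise. We prove the central limit theorem when the Lévy measure has only a second moment. When it has a moment of order $p\in(2,3]$, we obtain the rate $R^{-d(p-2)/2}$ in Kolmogorov distance, and this exponent is optimal. For the one-dimensional heat equation with white noise, the classical rate $R^{-1/2}$ holds before an explicit time $t_*$ and fails after it. We determine the resulting correction, including its constant.

## 1. Introduction

### 1.1 The model

Let $N$ be a Poisson random measure on $\mathbb R^d\times(\mathbb R\setminus\{0\})$ with intensity $\mathfrak m=dy\,\nu(dz)$. Put $m_p=\int|z|^p\nu(dz)$ and assume throughout that $0<m_2<\infty$. Let $I_n$ be the multiple integral with respect to $N-\mathfrak m$. For $g\in L^2(\mathbb R^{dn})$ set
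$$J_n(g)=I_n\big(z_1\cdots z_n\,g(y_1,\dots,y_n)\big),\qquad g^x(y)=g(y_1-x,\dots,y_n-x).$$
Then $\mathbb E J_n(g)^2=n!\,m_2^n\|\tilde g\|_2^2$, where $\tilde g$ is the symmetrization of $g$.

The Lévy white noise is $L=J_1$. Given a finite signed measure $\kappa\ne0$, the coloured noise is $X(g)=L(g*\kappa)$. We consider
$$\partial_tu=\tfrac12\Delta u+u\dot X\quad(d\ge1),\qquad\qquad \partial_t^2u=\Delta u+u\dot X\quad(d\le3),$$
with $u(0,\cdot)=1$, and $\partial_tu(0,\cdot)=0$ for the wave equation. In both cases the fundamental solution $G_s$ is a nonnegative measure.

Fix $t>0$. As in [BW, BG], the Skorohod solution is
$$u(t,x)=1+\sum_{n\ge1}J_n(\varphi_n^x),\qquad \varphi_n=f_n*\kappa^{\otimes n},\tag{1}$$
where, with $x_0=0$,
$$f_n(x_1,\dots,x_n)=\int_{s_i>0,\ \sum s_i<t}\ \prod_{i=1}^nG_{s_i}(x_i-x_{i-1})\,ds .$$
Let $B_R$ be the centred ball of radius $R$, let $Z\sim\mathcal N(0,1)$, and let $d_K$ be the Kolmogorov distance. We study
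$$F_R=\int_{B_R}(u(t,x)-1)\,dx,\qquad\sigma_R^2=\operatorname{Var}F_R,\qquad D_R=d_K(F_R/\sigma_R,Z).$$

### 1.2 Previous results

Balan and Wang [BW] constructed the solution in $L^2$ under Dalang's condition $\int|\hat\kappa(\xi)|^2(1+|\xi|^2)^{-1}d\xi<\infty$.

Balan and Garza [BG] proved that $D_R\to0$, without a rate, in the following cases:

- both equations with $d=1$, and $\kappa=\delta_0$ or $\kappa\in L^1$;
- the wave equation with $d=2$ and $\kappa\in L^1\cap L^\infty$.

Their proof uses the fourth moment theorem, and its contraction estimates need $m_4<\infty$. They identify the lack of $L^p$ estimates as the obstacle to obtaining a rate.

Li and Milesis [LM, Theorem 1.2] treated the wave equation with $d=1$ and $\kappa=\delta_0$, where the solution has finite-range dependence. They obtained the rate $R^{-(p-2)/2}$ for measurable observables $\phi(u)$, assuming $\mathbb E|\phi(u(t,0))|^p<\infty$ and a positive limiting variance.

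For time-independent Gaussian noise, rates are due to Balan and Yuan [BY]. For time-independent Lévy noise, I know of no earlier rate for the heat equation, for coloured noise, or for $d\ge2$.

### 1.3 New results

Let $K_\lambda=\int_0^\infty e^{-\lambda s}G_s\,ds$. This is the kernel of $(\lambda-\Delta/2)^{-1}$ for the heat equation and of $(\lambda^2-\Delta)^{-1}$ for the wave equation. Put
$$k_\lambda=K_\lambda*|\kappa|,\qquad Q_j=j+[0,1)^d,\qquad \|g\|_{(p)}=\sum_{j\in\mathbb Z^d}\|g1_{Q_j}\|_p .$$
We use the same cubes and norm on $\mathbb R^{dn}$. Our hypotheses, as $\lambda\to\infty$, are
$$(H):\ \ \lambda^{1/2}\|k_\lambda\|_2\to0,\qquad\qquad(H_p):\ \ \lambda^{1-1/p}\|k_\lambda\|_{(p)}\to0 .$$
By Lemma 7, $(H)$ follows from Dalang's condition for $|\kappa|$, and also from $(H_p)$ for any $p\ge2$. The same lemma gives the following table, whose first three rows contain all the cases of [BG].

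| Equation | $\kappa$ | $(H_p)$ holds for |
|---|---|---|
| wave, $d=1$ | arbitrary | $2\le p\le3$ |
| heat, $d=1$; wave, $d=2$ | in $L^1$ | $2\le p\le3$ |
| heat, $d=1$; wave, $d=2$ | arbitrary, e.g. $\delta_0$ | $2\le p<3$ |
| heat, $d=2$; wave, $d=3$ | in $L^1$ | $p=2$ |
| heat, any $d$; wave, $d\le 3$ | $\Vert\kappa\Vert_{(3)}<\infty$ | $2\le p\le3$ |

Bounds on $D_R$ are asserted for all large $R$. The constants $c,C>0$ do not depend on $R$.

**Theorem 1.** Assume $(H)$. Then (1) converges in $L^2$, the ratio $\sigma_R^2/R^d$ has a limit in $(0,\infty)$, and $D_R\to0$.

**Theorem 2.** Let $p\in(2,3]$, and assume $m_p<\infty$ and $(H_p)$.

(a) We have $u(t,x)\in L^p$ and $D_R\le CR^{-d(p-2)/2}$.

(b) If $p=3$, $\kappa\ge0$ and $\int z^3\nu(dz)>0$, then $D_R\ge cR^{-d/2}$.

(c) If $\kappa(\mathbb R^d)\neq0$ and $\nu(dz)=z^{-p-1}(\log z)^{-2}1_{\{z>2\}}dz$, then $D_R\ge cR^{-d(p-2)/2}(\log R)^{-p-2}$. Thus the exponent in (a) is optimal for every $p$.

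If $m_3<\infty$, Theorem 2 gives the rate $R^{-d/2}$ in every case of [BG] except the heat equation with white noise. That case has a phase transition.

**Theorem 3.** Consider the heat equation with $d=1$, $\kappa=\delta_0$ and $m_3<\infty$. Put
$$t_*=\pi\sqrt{\frac{3}{8m_3}} .$$

(a) If $t<t_*$, then $u(t,x)\in L^3$ and $D_R\le CR^{-1/2}$. If also $\int z^3\nu(dz)>0$, then $D_R\ge cR^{-1/2}$.

(b) If $t\ge t_*$, then
$$D_R=R^{-1/2}\exp\Big\{\big(2\log(t/t_*)+o(1)\big)\frac{\log R}{\log\log R}\Big\}.$$

(c) Let $R\ge1$. Then $\mathbb E|F_R|^3=\infty$ for $t>t_*$, and $\mathbb E|F_R|^q=\infty$ for all $q>3$ and all $t>0$.

In particular, $F_R$ has infinite fourth moment in this model even when the jumps are bounded. We do not decide whether $\sqrt R\,D_R$ is bounded at $t=t_*$.

## 2. A Berry–Esseen theorem for summable local expansions

Let $(\xi_i)$ be a countable family of independent random elements. Let $(X_\alpha)$ be a countable family of centred random variables, where $X_\alpha$ is a function of $\xi_{S_\alpha}=(\xi_i)_{i\in S_\alpha}$ and $S_\alpha$ is finite and nonempty. Let $p\in(2,3]$ and $\|X_\alpha\|_p\le a_\alpha$. Suppose that
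$$\sup_i\sum_{\alpha:\,i\in S_\alpha}|S_\alpha|^2a_\alpha\le b,\qquad b\sum_\alpha|S_\alpha|^3a_\alpha\le M.\tag{2}$$

**Proposition 4.** If $W=\sum_\alpha X_\alpha$ has variance one, then $d_K(W,Z)\le CM^3b^{p-2}$, where $C$ is an absolute constant.

No bound on the range of dependence is assumed. The proof adapts the concentration inequality approach to Stein's method of Chen and Shao [CS].

*Proof.* Write $\alpha\sim\beta$ if $S_\alpha\cap S_\beta\ne\emptyset$. By (2),
$$1=\sum_{\alpha\sim\beta}\mathbb EX_\alpha X_\beta\le\sum_{\alpha\sim\beta}|S_\alpha|^2|S_\beta|^2a_\alpha a_\beta\le M.\tag{3}$$
Define $\delta\ge b$ by $\delta^{p-2}=8Mb^{p-2}$. We may assume that $\delta\le1$.

**Step 1: perturbations of $W$.** Let $U=\sum_\gamma U_\gamma$, where $U_\gamma$ is a function of $\xi_{S_\gamma}$ and $\sum_\gamma|S_\gamma|\|U_\gamma\|_2\le\eta$. We claim that
$$d_K(W+U,W)\le\sup_z\mathbb P(|W-z|\le|U|)\le CM(\delta+\eta).\tag{4}$$
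Only the second inequality needs proof.

A superscript $k$ will mean that $\xi_k$ is replaced by an independent copy $\xi'_k$. Put
$$\Delta_k=W-W^k,\qquad H=\sum_k\min(\Delta_k^2,\delta^2),\qquad b_k=\sum_{\alpha:\,k\in S_\alpha}|S_\alpha|a_\alpha .$$
Then $\|\Delta_k\|_p\le2b_k\le 2b$ and $\sum_k b_k^2\le M$. The Efron–Stein inequality gives $\sum_k\mathbb E\Delta_k^2\ge2$, so
$$\mathbb EH\ge2-\delta^{2-p}\sum_k\mathbb E|\Delta_k|^p\ge1 .$$

Resampling the pair $(\xi_j,\xi_j')$ changes $\Delta_k$ by at most $4\sum_{\alpha:\,j,k\in S_\alpha}a_\alpha$ in $L^2$. The map $x\mapsto\min(x^2,\delta^2)$ is $2\delta$-Lipschitz, so $H$ changes by at most $8\delta b_j$ in $L^2$. The Efron–Stein and Chebyshev inequalities now give
$$\operatorname{Var}H\le32M\delta^2,\qquad\mathbb P(H<1/2)\le128M\delta^2.\tag{5}$$

Let $\chi(w,r)=\max(-r,\min(w-z,r))$ and $V=\chi(W,|U|+\delta)$. Let $\mathbb E_k$ integrate out $\xi_k$, and put $X_\alpha^*=\sum_{k\in S_\alpha}(X_\alpha-\mathbb E_kX_\alpha)$. This is a centred function of $\xi_{S_\alpha}$ with $\|X^*_\alpha\|_2\le|S_\alpha|a_\alpha$. By exchangeability of $\xi_k$ and $\xi_k'$, and by (3),
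$$\sum_k\mathbb E[\Delta_k(V-V^k)]=2\,\mathbb E\Big[V\sum_\alpha X^*_\alpha\Big]\le2\sqrt M(\delta+\eta).$$

Since $\chi$ is 1-Lipschitz in $r$,
$$V-V^k=\big[\chi(W,|U|+\delta)-\chi(W^k,|U|+\delta)\big]+e_k,\qquad|e_k|\le|U-U^k| .$$
The product of $\Delta_k$ with the bracket is nonnegative. On $\{|W-z|\le|U|\}$ it is at least $\min(\Delta_k^2,\delta^2)$. Also $\sum_k\mathbb E|\Delta_ke_k|\le4b\eta$. Hence
$$\mathbb E\big[H1_{\{|W-z|\le|U|\}}\big]\le2\sqrt M(\delta+\eta)+4b\eta .$$
Together with (5), this proves (4).

**Step 2: an identity.** Let $f$ be Lipschitz, with $f'$ a bounded Borel version of its derivative. Put $T_\alpha=\sum_{\beta\sim\alpha}X_\beta$. Since $X_\alpha$ is independent of $W-T_\alpha$,
$$\mathbb E[X_\alpha f(W)]=\int_0^1\mathbb E[X_\alpha T_\alpha f'(W-\theta T_\alpha)]\,d\theta .$$

Fix $\alpha\sim\beta$ and $\theta$. Let $A=S_\alpha\cup S_\beta$, so that $|A|\le|S_\alpha||S_\beta|$. The conditional law of $W-\theta T_\alpha$ given $\xi_A=x$ is the law of $W+U_x$, where
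$$U_x=\sum_{\gamma:\,S_\gamma\cap A\neq\emptyset}\big(c_\gamma X_\gamma(x,\xi_{A^c})-X_\gamma(\xi)\big),\qquad c_\gamma=1-\theta1_{\{\gamma\sim\alpha\}} .$$
Step 1 applies to $U_x$ with
$$\eta(x)=|A|b+\sum_{\gamma:\,S_\gamma\cap A\ne\emptyset}|S_\gamma|\,\|X_\gamma(x,\xi_{A^c})\|_2 .$$
Conditional Jensen and (2) give $\|\eta(\xi_A)\|_p\le2|A|b$. Put $\Xi(x)=\mathbb E[f'(W+U_x)-f'(W)]$. Using the equality in (3), we obtain
$$\mathbb E[Wf(W)-f'(W)]=\sum_{\alpha\sim\beta}\int_0^1\mathbb E[X_\alpha X_\beta\,\Xi(\xi_A)]\,d\theta.\tag{6}$$

**Step 3: conclusion.** Let $f$ be the bounded solution of Stein's equation
$$f'(w)=wf(w)+1_{\{w\le z\}}-\mathbb P(Z\le z).$$
The function $wf(w)$ is increasing and bounded by one in absolute value [CGS, Lemma 2.3]. Thus $f'$ has total variation at most 3, and (4) gives
$$|\Xi(x)|\le 3\min\{1,CM(\delta+\eta(x))\}\le C'M(\delta+\eta(x))^{p-2}.$$
Apply Hölder's inequality with exponents $p,p,p/(p-2)$. The absolute value of (6) is then at most
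$$CM\sum_{\alpha\sim\beta}a_\alpha a_\beta\,(3|S_\alpha||S_\beta|\delta)^{p-2}\le 3CM^2\delta^{p-2}=24CM^3b^{p-2}.\qquad\square$$

A *local expansion* of a random field $v$ is a countable decomposition $v(x)=\sum_\tau v_\tau(x)$ with the following two properties. Each $v_\tau$ is centred, stationary and measurable. Moreover, $v_\tau(x)$ depends only on the points of $N$ located in $x+\bigcup_{i\in A_\tau}Q_i$, where $A_\tau\subset\mathbb Z^d$ is finite and nonempty. Put
$$\Lambda_p=\sum_\tau|A_\tau|^3\|v_\tau(0)\|_p .$$

**Corollary 5.** Let $p\in(2,3]$ and $R\ge1$. Suppose that $\sigma^2=\operatorname{Var}\int_{B_R}v\ge c_0R^d$, and put $W=\sigma^{-1}\int_{B_R}v$. Then
$$d_K(W,Z)\le C(1+\Lambda_p)^7R^{-d(p-2)/2},$$
where $C$ depends only on $d$ and $c_0$.

*Proof.* Let $\xi_i$ be the restriction of $N$ to points located in $Q_i$. Let $j$ range over the $n_R\le CR^d$ indices for which $Q_j$ meets $B_R$. For $\alpha=(j,\tau)$ put
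$$X_\alpha=\frac1\sigma\int_{Q_j\cap B_R}v_\tau,\qquad S_\alpha=j+A_\tau+\{0,1\}^d,\qquad a_\alpha=\frac{\|v_\tau(0)\|_p}{\sigma}.$$
Then $|S_\alpha|\le2^d|A_\tau|$. For fixed $\tau$, each $i$ lies in at most $2^d|A_\tau|$ of these sets. So (2) holds with $b=8^d\Lambda_p/\sigma$ and $M=n_Rb^2\le C\Lambda_p^2$. ∎

**Lemma 6.** In this setting, suppose that $\Lambda_3<\infty$, $\sigma^2\asymp R^d$ and $\mathbb E(\int_{B_R}v)^3\ge cR^d$ for large $R$. Then $d_K(W,Z)\ge c'R^{-d/2}$ for large $R$.

*Proof.* Take $f(w)=e^{-w^2/2}$ in (6). Each summand $U_\gamma$ of $U_x$ is independent of $W-T_\gamma$, and $\|T_\gamma\|_2\le|S_\gamma|b$. Therefore
$$|\operatorname{Cov}(f''(W),U_x)|\le Cb\,\eta(x)\le C\eta(x)^2 .$$
Taylor's formula, combined with the trivial bound $C\eta(x)$, gives
$$|\Xi(x)-\mathbb Ef''(W)\,\mathbb EU_x|\le C\min(\eta(x),\eta(x)^2).$$

Since third moments are finite, (6) also holds for the function $w^2/2$. Its left side is then $\frac12\mathbb EW^3$, and $\Xi(x)=\mathbb EU_x$. Comparing the two identities,
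$$\big|\mathbb E[Wf(W)-f'(W)]-\tfrac12\mathbb Ef''(W)\,\mathbb EW^3\big|\le C\sum_{\alpha\sim\beta}\mathbb E\big[|X_\alpha X_\beta|\min(\eta,\eta^2)\big].$$

Fix $K>0$. Use $\eta^2$ on $\{|X_\alpha|\le Ka_\alpha\}$ and $\eta$ on its complement. With $V_\tau=\int_{Q_0}|v_\tau|$, Hölder's inequality bounds the right side by
$$CKR^{-d}+CR^{-d/2}\sum_\tau|A_\tau|^2\,\big\|V_\tau1_{\{V_\tau>K\|v_\tau(0)\|_3\}}\big\|_3 .$$
The sum tends to zero as $K\to\infty$ by dominated convergence. So the error is $o(R^{-d/2})$.

By Corollary 5, $\mathbb Ef''(W)\to\mathbb Ef''(Z)=-2^{-3/2}$. By hypothesis, $\mathbb EW^3\ge cR^{-d/2}$. Finally, $wf(w)-f'(w)=2we^{-w^2/2}$ has bounded variation and Gaussian mean zero. Hence $|\mathbb E[Wf(W)-f'(W)]|\le Cd_K(W,Z)$, and the lemma follows. ∎

## 3. Proofs of Theorems 1 and 2

### 3.1 Kernel estimates

The Bessel kernel $K_\lambda$ is radial and decreasing. Write $K_\lambda(r)$ for its value at radius $r$. Comparison with its integrals over annuli gives
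$$\sum_{i\in\mathbb Z^d,\ |i|_\infty\ge2}K_\lambda(|i|_\infty-1)\le C_d\|K_\lambda\|_1.\tag{7}$$

Let $p_c=1+2/d$ for the heat equation. For the wave equation let $p_c=(d+1)/(d-1)$, interpreted as $\infty$ when $d=1$.

**Lemma 7.** Let $p\in[2,3]$. Condition $(H_p)$ holds in each of these cases:

1. $p<p_c$;
2. $\kappa$ has a density with $\|\kappa\|_{(p)}<\infty$;
3. $p=p_c$ and $\kappa\in L^1$.

Condition $(H)$ follows from $(H_p)$, and also from Dalang's condition for $|\kappa|$.

*Proof.* Let $\lambda\ge1$. Put $\mu=\sqrt\lambda$ for the heat equation and $\mu=\lambda$ for the wave equation. By scaling, $\|K_\lambda\|_q=C\mu^{-2+d(1-1/q)}$. The constant is finite when $d(1-1/q)<2$, which holds for $q\le p_c$. By (7), $\|K_\lambda\|_{(p)}\le C(\|K_\lambda\|_p+\|K_\lambda\|_1)$.

A translation changes $\|\cdot\|_{(p)}$ by a factor of at most $2^d$. So for $p\le p_c$,
$$\lambda^{1-1/p}\|k_\lambda\|_{(p)}\le C\,|\kappa|(\mathbb R^d)\,\lambda^{1-1/p}\mu^{-2+d(1-1/p)} .$$
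The total power of $\lambda$ is negative for $p<p_c$ and zero for $p=p_c$. This proves case 1.

In case 2, $\|k_\lambda\|_{(p)}\le2^d\|K_\lambda\|_1\|\kappa\|_{(p)}\le C/\lambda$. In case 3, split $|\kappa|$ into a bounded compactly supported function and a function of small $L^1$ norm. Apply case 2 to the first part and the display to the second.

Finally, $\|\cdot\|_2\le\|\cdot\|_{(p)}$, so $(H_p)$ implies $(H)$. Also $\lambda\hat K_\lambda(\xi)^2\le(\lambda+|\xi|^2/2)^{-1}$. Thus Dalang's condition implies $(H)$, by Plancherel's theorem and dominated convergence. ∎

For $g\in L^2(\mathbb R^{dn})$ put $[g]^2=\int_{\mathbb R^d}\langle|g|^x,|g|\rangle\,dx$.

**Lemma 8.** For all $n\ge1$, $\lambda>0$ and $p\geq 2$,
$$\|\varphi_n\|_2\le e^{\lambda t}\|k_\lambda\|_2^n,\qquad[\varphi_n]\le e^{\lambda t}\|k_\lambda\|_1\|k_\lambda\|_2^{n-1},\qquad\|\varphi_n\|_{(p)}\le e^{\lambda t}\big(C_d\|k_\lambda\|_{(p)}\big)^n .$$

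*Proof.* Since $1_{\{\sum s_i<t\}}\le e^{\lambda t}\prod_i e^{-\lambda s_i}$, we have $f_n\le e^{\lambda t}\prod_i K_\lambda(x_i-x_{i-1})$. In particular, $f_n$ is a function even for the wave equation in dimension three. It follows that $|\varphi_n|\le e^{\lambda t}\Phi_n$, where $\Phi_0=1$ and
$$\Phi_n^x(y,y')=\int K_\lambda(y-w-x)\,\Phi_{n-1}^{\,y-w}(y')\,|\kappa|(dw),\qquad y\in\mathbb R^d,\ y'\in\mathbb R^{d(n-1)}.\tag{8}$$
Minkowski's inequality gives $\|\Phi_n^x(y,\cdot)\|_2\le k_\lambda(y-x)\|\Phi_{n-1}\|_2$. The first bound follows by induction. The second follows by Cauchy–Schwarz in $y'$ and integration in $x$ and $y$.

For the third bound, put
$$\mathcal N_n=\sum_{j\in\mathbb Z^{dn}}\sup_{x\in Q_0}\|\Phi_n^x1_{Q_j}\|_p,\qquad\vartheta_i=\sum_{j\in\mathbb Z^d}\sup_{x\in Q_0}\big\|1_{Q_j}\cdot\big((1_{Q_i}K_\lambda(\cdot-x))*|\kappa|\big)\big\|_p .$$
The value of $\mathcal N_n$ is unchanged if $Q_0$ is replaced by any $Q_i$. Split (8) according to the cube $Q_i$ that contains $y-w$. Minkowski's inequality gives $\mathcal N_n\le\mathcal N_{n-1}\sum_i\vartheta_i$.

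For every $i$ we have $\vartheta_i\le3^d\|k_\lambda\|_{(p)}$. For $|i|_\infty\ge2$ we also have
$$\vartheta_i\le K_\lambda(|i|_\infty-1)\sum_j|\kappa|(Q_j-Q_i)\le3^dK_\lambda(|i|_\infty-1)\,|\kappa|(\mathbb R^d).$$
Now use (7) and $\|K_\lambda\|_1|\kappa|(\mathbb R^d)=\|k_\lambda\|_1\le\|k_\lambda\|_{(p)}$. We get $\sum_i\vartheta_i\le C_d\|k_\lambda\|_{(p)}$, as required. ∎

### 3.2 Proof of Theorem 1

Apply Lemma 8 with $\lambda=\max(n,\lambda_0)$, where $\lambda_0$ is large and fixed. By $(H)$,
$$\sum_nn!\,m_2^n\big(\|\varphi_n\|_2^2+[\varphi_n]^2\big)<\infty .$$
Thus (1) converges in $L^2$.

Let $v^{(r)}(x)=\sum_nJ_n((\varphi_n1_{[-r,r]^{dn}})^x)$. For any kernel $g$,
$$\operatorname{Var}\int_{B_R}J_n(g^x)\,dx\le n!\,m_2^n|B_R|\,[g]^2 .$$
Orthogonality and dominated convergence give $\sup_RR^{-d/2}\|F_R-\int_{B_R}v^{(r)}\|_2\to0$ as $r\to\infty$.

If $w$ is a centred stationary field and $w(x)$ depends only on the noise in $x+[-r,r]^d$, then $\operatorname{Var}\int_{B_R}w\le(4r)^d|B_R|\,\|w(0)\|_2^2$. We may therefore truncate and recentre $v^{(r)}$. For each $\varepsilon>0$ this gives a bounded field $v$, having a local expansion with a single term, such that
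$$\Big\|F_R-\int_{B_R}v\Big\|_2\le\varepsilon R^{d/2}\qquad\text{for all }R .$$

The covariance of $v$ is bounded and compactly supported, so $R^{-d}\operatorname{Var}\int_{B_R}v$ converges. By Corollary 5, $R^{-d/2}\int_{B_R}v$ converges in law to a centred normal variable with that limiting variance; this is trivial if the variance is zero. Letting $\varepsilon\to0$ gives both conclusions for $R^{-d/2}F_R$.

It remains to show that the limiting variance is positive. Keep only the second chaos, and let $\psi$ be the Fourier transform of $\tilde\varphi_2\in L^1$. By Plancherel's theorem,
$$R^{-d}\sigma_R^2\ge c\iint|\hat 1_{B_1}(\zeta)|^2\,|\psi(\zeta/R-\xi,\xi)|^2\,d\zeta\,d\xi .$$
The function $\psi$ is continuous, and
$$\psi(-\xi,\xi)=|\hat\kappa(\xi)|^2\int_0^t\hat G_s(0)\int_0^{t-s}\hat G_{s'}(\xi)\,ds'\,ds .$$
The double integral is positive. This is clear for the heat equation. For the wave equation, the inner integral equals $(1-\cos((t-s)|\xi|))/|\xi|^2$. Since $\kappa\ne0$, Fatou's lemma finishes the proof. ∎

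### 3.3 Moments of multiple integrals, and Theorem 2(a), (b)

The next lemma replaces hypercontractivity. Its proof is a decoupling argument of the kind found in [dPG].

**Lemma 9.** Let $p\ge2$ and $m_p<\infty$. If $g\in L^p(\mathbb R^{dn})$ is supported in one cube $Q_j$, then
$$\|J_n(g)\|_p\le\big(Cn^{1-1/p}\big)^n\|g\|_p,\qquad C=C(p,m_2,m_p).$$

*Proof.* By density, it suffices to treat *elementary* kernels
$$g=\sum c(A_1,\dots,A_n)1_{A_1\times\dots\times A_n},$$
where all the $A_i$ are dyadic cubes of one generation, pairwise distinct within each term. For these, $J_n(g)=\sum c(A_1,\dots,A_n)\prod_iL(A_i)$.

Realize $L$ as $L_1+\dots+L_n$, where the $L_i$ are independent Lévy white noises with Lévy measure $\nu/n$. Condition on the values $L(A)$ for all cubes $A$ of this generation. The vectors $(L_i(A))_{i\le n}$ are then independent over $A$ and exchangeable in $i$. Therefore
$$J_n(g)=n^n\,\mathbb E\big[Y\mid(L(A))_A\big],\qquad Y=\sum c(A_1,\dots,A_n)\prod_iL_i(A_i).$$

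Rosenthal's inequality for Poisson integrals (see [BW, Corollary 2.3]) states that
$$\mathbb E|L_i(\phi)|^p\le C_p\big((m_2/n)^{p/2}\|\phi\|_2^p+(m_p/n)\|\phi\|_p^p\big).$$
If $\phi$ is supported in a unit cube, the right side is at most $(C/n)\|\phi\|_p^p$. Apply this conditionally to $L_n,\dots,L_1$ in turn. We get $\mathbb E|Y|^p\le(C/n)^n\|g\|_p^p$, and conditional Jensen concludes the proof. ∎

*Proof of Theorem 2(a).* The fields $v_{n,j}(x)=J_n((\varphi_n1_{Q_j})^x)$, for $n\ge1$ and $j\in\mathbb Z^{dn}$, form a local expansion of $u(t,\cdot)-1$ with $|A_{n,j}|\le n$. By Lemmas 8 and 9, again with $\lambda=\max(n,\lambda_0)$,
$$\Lambda_p\le C+\sum_{n\ge\lambda_0}n^3\big(Ce^tn^{1-1/p}\|k_n\|_{(p)}\big)^n<\infty .$$
Hence $u(t,x)\in L^p$. Theorem 1 and Corollary 5 give the rate. ∎

The first-chaos component of $F_R$ is $L(\psi_R)$, where $\psi_R=1_{B_R}*\varphi_1$. Since $\varphi_1\in L^1$,
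$$\psi_R\to\kappa(\mathbb R^d)\int f_1\quad\text{uniformly on }B_{R/2}\text{ as }R\to\infty.\tag{9}$$

*Proof of Theorem 2(b).* Let $g_1,g_2,g_3$ be nonnegative elementary kernels, written in a common dyadic generation. Then $\prod_{i}J_{n_i}(g_i)$ is a polynomial in the independent variables $L(A)$. It has nonnegative coefficients and degree at most three in each variable. The first three moments of $L(A)$ are nonnegative, so $\mathbb E\prod_iJ_{n_i}(g_i)\ge0$.

By Lemma 9, this extends to nonnegative compactly supported kernels in $L^3$. Our local expansion converges absolutely in $L^3$. Expanding $\mathbb EF_R^3$ and keeping only the first-chaos terms therefore gives
$$\mathbb EF_R^3\ge\int z^3\nu(dz)\int\psi_R^3\ge cR^d.\tag{10}$$
Now apply Lemma 6. ∎

### 3.4 Lower bounds from rare events

**Lemma 10.** Let $\mathbb EW^2=1$, $K\ge1$ and $q>0$. Suppose that a random variable $S$ satisfies
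$$\mathbb E|S|\le q,\qquad\mathbb ES^2\le q+q^2,\qquad|\mathbb E[WS]|\ge2Kq .$$
Then $d_K(W,Z)\ge\frac14\min(q,1)-e^{-K^2/2}$.

*Proof.* Since $|W|\le K+(|W|-K)_+$, Cauchy–Schwarz gives $Kq\le\|(|W|-K)_+\|_2\sqrt{q+q^2}$. Hence $\mathbb E(W^2-K^2)_+\ge K^2q/(1+q)$.

The variables $W$ and $Z$ have the same second moment, and $\min(w^2,K^2)$ has total variation $2K^2$. Therefore
$$\mathbb E(W^2-K^2)_+\le\mathbb E(Z^2-K^2)_++2K^2d_K(W,Z)\le2e^{-K^2/2}+2K^2d_K(W,Z).$$
Compare the two bounds. ∎

*Proof of Theorem 2(c).* Let $S=N(B_{R/2}\times[x,\infty))$. This is a Poisson variable with mean $q\asymp R^dx^{-p}(\log x)^{-2}$. By (9),
$$|\mathbb E[F_RS]|=\Big|\int_{B_{R/2}}\psi_R\Big|\int_x^\infty z\,\nu(dz)\ge cxq .$$
Apply Lemma 10 with $W=F_R/\sigma_R$, $K=\log R$ and $x=2K\sigma_R/c$. ∎

## 4. Proof of Theorem 3

We now consider the heat equation with $d=1$ and $\kappa=\delta_0$. By Theorem 1, $\sigma_R^2\asymp R$.

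### 4.1 A Feynman–Kac formula and the upper bounds

Under $\mathbf P_x$, let $\mathsf B$ be a Brownian motion started at $x$ and independent of $N$. Let $\ell_s(y)$ be its occupation density. Write $\ell=\ell_t$ and $Y=\int\ell^3$.

We use the following theorem of Chen and Li [CL, Theorem 1.1 with $m=1$, $p=3$]:
$$\lim_{r\to\infty}\frac1r\log\mathbf P_0\Big(\int\ell_1(y)^3dy\ge r\Big)=-\frac{\pi^2}8 .$$
By scaling, $\mathbf E_0e^{aY}<\infty$ for $a<a_*:=\pi^2/(8t^2)$. Note that $m_3/3=(t/t_*)^2a_*$. Since $\int\ell=t$, Hölder's inequality gives
$$\int\ell^{3-\varepsilon}\le t^{\varepsilon/2}Y^{1-\varepsilon/2},\qquad0\le\varepsilon\le1.\tag{11}$$

For $h\in L^2(\mathfrak m)$, let $\mathcal E(h)=\sum_{n\ge0}I_n(h^{\otimes n})/n!$. We use three standard facts.

- $\|\mathcal E(h)\|_2=\exp(\|h\|_2^2/2)$.
- $\mathbb E[\mathcal E(h)\mid N|_A]=\mathcal E(h1_A)$.
- If $h$ is bounded and vanishes off a set of finite measure, then $\mathcal E(h)=e^{-\int h\,d\mathfrak m}\prod_{\zeta\in N}(1+h(\zeta))$. In this case $\mathbb E|\mathcal E(h)|^p=\exp\int(|1+h|^p-1-ph)\,d\mathfrak m$.

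From now on take $h(y,z)=z\ell(y)$. Kac's moment formula says that $\mathbf E_x\prod_{i\le n}\ell(y_i)=n!\,\tilde f_n^{\,x}(y)$. Also $\mathbf E_x\|\mathcal E(h)\|_2<\infty$ by (11). Comparing chaos expansions gives
$$u(t,x)=\mathbf E_x\,\mathcal E(h).\tag{12}$$
This is the Poisson analogue of the familiar Gaussian Feynman–Kac formula.

For $p\in[2,3]$, Taylor's formula and subadditivity of $x\mapsto x^{p-2}$ give $|1+s|^p\le1+ps+3s^2+|s|^p$ for all real $s$. Restrict $h$ to $1/n\le|z|\le n$ and let $n\to\infty$. The resulting martingale converges in $L^p$, and
$$\|\mathcal E(h)\|_p\le\exp\Big(\frac32m_2\sqrt{tY}+\frac{m_p}p\int\ell^p\Big).\tag{13}$$

For integers $r\ge1$, let $\Omega_r=\{r-1\le\sup_{s\le t}|\mathsf B_s-\mathsf B_0|<r\}$. The fields
$$v_r(x)=\mathbf E_x[1_{\Omega_r}(\mathcal E(h)-1)]$$
form a local expansion of $u(t,\cdot)-1$ with $|A_r|=2r$.

Suppose that $\frac{m_p}p\int\ell^p\le A+aY$ for constants $A\ge0$ and $a<a_*$. By (13), Hölder's inequality and the Gaussian decay of $\mathbf P_0(\Omega_r)$, we have $\|v_r(0)\|_p\le Ce^{A-cr^2}$. Hence $\Lambda_p\le Ce^A$, and Corollary 5 gives
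$$D_R\le Ce^{7A}R^{-(p-2)/2}.\tag{14}$$
Here $C$ depends on $a$, but not on $A$ or on $p\in(2,3]$.

*Proof of (a).* For $t<t_*$, take $p=3$, $A=0$ and $a=m_3/3<a_*$. This gives $\Lambda_3<\infty$ and the upper bound.

For the lower bound, let $h_1,h_2,h_3$ come from independent Brownian motions. Put $s_{ij}=\int h_ih_j\,d\mathfrak m\ge0$ and $s=\int h_1h_2h_3\,d\mathfrak m\ge0$. The product formula for $\mathcal E$ and the $L^3$ convergence above give
$$\mathbb E\prod_{i=1}^3(\mathcal E(h_i)-1)=e^{s_{12}+s_{13}+s_{23}+s}-e^{s_{12}}-e^{s_{13}}-e^{s_{23}}+2\ge s .$$
The inequality holds because $e^x-1$ is superadditive on $[0,\infty)$. Average over the paths and integrate their starting points over $B_R$. This gives (10), and Lemma 6 applies. ∎

*Proof of the upper bound in (b).* Fix $\Gamma>(t/t_*)^2\ge1$ and put
$$y_R=\frac{\log R}{(\log\log R)^2},\qquad\varepsilon=\frac{2\log\Gamma}{\log y_R},\qquad p=3-\varepsilon .$$
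For large $R$,
$$Y^{1-\varepsilon/2}\le y_R+y_R^{-\varepsilon/2}Y=y_R+Y/\Gamma .$$
As $R\to\infty$, we have $m_pt^{\varepsilon/2}/(p\Gamma)\to m_3/(3\Gamma)<a_*$. By (11), the bound (14) therefore applies with $A=Cy_R$ and a fixed $a<a_*$. It gives
$$\log(\sqrt R\,D_R)\le Cy_R+\frac\varepsilon2\log R=(\log\Gamma+o(1))\frac{\log R}{\log\log R}.$$
Let $\Gamma\downarrow(t/t_*)^2$. ∎

### 4.2 Clusters of Poisson points

The matching lower bound comes from clusters of about $k$ points in an interval of length of order $k^{-1/2}$. Let $I=[-\frac12,\frac12)$.

**Lemma 11.** Let $t>0$ and $0<\Gamma<(t/t_*)^2$. There exist a set $\mathcal J\subset\mathbb R\setminus\{0\}$ and constants $a,k_0>0$ with the following property. For every bounded interval $\mathcal I\supset[-1,1]$, the variable
$$\bar F=\mathbb E\Big[\int_{\mathcal I}(u(t,x)-1)\,dx\ \Big|\ N|_{I\times\mathcal J}\Big]$$
satisfies
$$\mathbb P(|\bar F|\ge x_k)\ge\Gamma^kx_k^{-3},\qquad x_k=(a\sqrt k)^k,\quad k\ge k_0 .$$

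*Proof.* Fix a small $\varepsilon>0$ and let $\mathcal J=\{\varepsilon\le|z|\le1/\varepsilon\}$. Constants and $o(k)$ terms below may depend on $\varepsilon$, but not on $\mathcal I$.

Let $\rho(y)=1/(\pi\cosh y)$ and $g=\sqrt\rho\le1$. This $g$ is the extremal function of the relevant Gagliardo–Nirenberg inequality. Direct computation gives
$$\int\rho=1,\qquad\frac12\int(g')^2=\frac1{16},\qquad\int\rho^3=\frac1{2\pi^2}.$$

**Step 1: forcing a local-time profile.** We use the change of measure of Donsker and Varadhan. Let $\mathbf Q$ be the law of the stationary ergodic diffusion with unit diffusion coefficient and drift $g'/g=-\frac12\tanh$. Its invariant density is $\rho$.

The function $V=-g''/(2g)$ is bounded, and $\int V\rho=1/16$. By Girsanov's theorem, on $[0,T]$,
$$d\mathbf Q=g(\mathsf B_0)g(\mathsf B_T)\,e^{\int_0^TV(\mathsf B_s)ds}\,d\mathbf P_x\,dx.\tag{15}$$
Tanaka's formula and stationarity give
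$$\mathbf E_{\mathbf Q}\ell_1(y)=-\frac12\int\operatorname{sgn}(x-y)\rho'(x)\,dx=\rho(y).$$

By continuity of local time and monotone convergence, each $y$ has a neighbourhood $O$ such that $\mathbf E_{\mathbf Q}\inf_O\ell_1>(1-\varepsilon)\sup_O\rho$. Additivity of local time and the ergodic theorem give
$$\liminf_{T\to\infty}T^{-1}\inf_O\ell_T\ge\mathbf E_{\mathbf Q}\inf_O\ell_1\qquad\mathbf Q\text{-a.s.}$$
Taking a finite cover, we see that the event
$$\mathcal A_T=\{\ell_T(y)\ge(1-\varepsilon)T\rho(y)\text{ for all }|y|\le1/\varepsilon\}$$
satisfies $\mathbf Q(\mathcal A_T)\to1$. Also $T^{-1}\int_0^TV(\mathsf B_s)ds\to1/16$ almost surely under $\mathbf Q$, and $\mathbf Q(|\mathsf B_0|\le1)>0$. Hence (15) gives
$$\int_{-1}^1\mathbf P_x(\mathcal A_T)\,dx\ge e^{-T/16-o(T)} .$$

Take $T=16k/3$ and $\theta=\sqrt{t/T}$. By Brownian scaling, uniformly over $|y_i|\le1/\varepsilon$,
$$\int_{-1}^1\mathbf E_x\prod_{i=1}^k\ell(\theta y_i)\,dx\ge e^{-k/3-o(k)}\Big(\frac{(1-\varepsilon)t}\theta\Big)^k\prod_{i=1}^k\rho(y_i).\tag{16}$$

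**Step 2: a set of good configurations.** On $[-1/\varepsilon,1/\varepsilon]\times\mathcal J$ put
$$w(y,z)=|z|\rho(y),\qquad\mathcal Z=\int w^3\,d\mathfrak m,\qquad H=\mathcal Z^{-1}\int w^3\log w\,d\mathfrak m .$$
Consider the $k$-tuples with $|\sum_i\log w(y_i,z_i)-kH|\le k^{2/3}$. By Chebyshev's inequality, their probability under $(w^3\mathfrak m/\mathcal Z)^{\otimes k}$ tends to one. Their $\mathfrak m^{\otimes k}$-measure is therefore at least $\mathcal Z^ke^{-3kH-o(k)}$.

Let $E_k$ be the image of this set under $y_i\mapsto\theta y_i$. For large $k$, $E_k\subset(I\times\mathcal J)^k$. Define
$$x_k=\big((1-\varepsilon)^2\,t\,e^{H-1/3}/\theta\big)^k,$$
which has the form $(a\sqrt k)^k$. Stirling's formula and $\theta^{-2}=16k/(3t)$ give
$$\frac{\mathfrak m^{\otimes k}(E_k)}{k!}\ge\Gamma_\varepsilon^k\,x_k^{-3}e^{-o(k)},\qquad\Gamma_\varepsilon=\frac{16}3(1-\varepsilon)^6t^2\mathcal Z.\tag{17}$$
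As $\varepsilon\to0$ we have $\mathcal Z\to m_3/(2\pi^2)$, so $\Gamma_\varepsilon\to(t/t_*)^2$. Choose $\varepsilon$ with $\Gamma_\varepsilon>\Gamma$.

**Step 3: controlling cancellation.** Put $\mu=\int_{\mathcal J}z\,\nu(dz)$. By (12), the value of $\bar F$ at a configuration $\omega=((y_i,z_i))_{i\le n}$ is
$$\bar F(\omega)=\int_{\mathcal I}\mathbf E_x\Big[e^{-\mu\int_I\ell}\prod_{i=1}^n(1+z_i\ell(y_i))-1\Big]dx .$$
The bracket vanishes unless $\mathsf B$ hits the closure of $I$ by time $t$. The square root of this hitting probability is integrable over $x\in\mathbb R$. Moreover, under $\mathbf P_x$ each $\ell(y)$ is stochastically dominated by $\sqrt t\,|Z|$. Hölder's inequality therefore gives
$$|\bar F(\omega)|\le C(C\sqrt k)^n\qquad\text{for }n\le k.\tag{18}$$

Let $\omega\in E_k$. For $A\subset\{1,\dots,k\}$, write $\omega_A$ for the corresponding subconfiguration. By inclusion–exclusion and (16),
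$$\Big|\sum_A(-1)^{k-|A|}\bar F(\omega_A)\Big|=\prod_i|z_i|\int_{\mathcal I}\mathbf E_x\Big[e^{-\mu\int_I\ell}\prod_i\ell(y_i)\Big]dx\ge(1-\varepsilon)^{-k}x_k\,e^{-o(k)} .$$

By (18), the terms with $k-|A|\ge k/\sqrt{\log k}$ contribute at most
$$x_k\exp\big(Ck-\tfrac12k\sqrt{\log k}\big)=o(x_k).$$
There are only $e^{o(k)}$ other terms. So for large $k$, every $\omega\in E_k$ has a subconfiguration with $|\bar F(\omega_A)|\ge x_k$. Since $\mathfrak m(I\times\mathcal J)=\nu(\mathcal J)$, a union bound gives
$$\frac{\mathfrak m^{\otimes k}(E_k)}{k!}\le\sum_{n=0}^k\frac{\nu(\mathcal J)^{k-n}}{(k-n)!}\cdot\frac{\mathfrak m^{\otimes n}\{\omega\in(I\times\mathcal J)^n:|\bar F(\omega)|\ge x_k\}}{n!}\le e^{2\nu(\mathcal J)}\,\mathbb P(|\bar F|\ge x_k).$$
Together with (17), this proves the lemma. ∎

*Proof of (c).* By conditional Jensen and Lemma 11, $\mathbb E|F_R|^q\ge\Gamma^kx_k^{q-3}$ for all large $k$. The right side is unbounded if $q>3$. It is also unbounded if $q=3$ and $t>t_*$, because we may then take $\Gamma>1$. ∎

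*Proof of the lower bound in (b).* Fix $0<\Gamma<(t/t_*)^2$. For integers $|j|\le R-1$, let
$$\bar F_j=\mathbb E\big[F_R\mid N|_{(j+I)\times\mathcal J}\big].$$
These variables are independent, and Lemma 11 applies to each of them after a translation.

Let $k\ge k_0$ be minimal with $x_k\ge2\sigma_R\log R$. Then
$$k\sim\frac{\log R}{\log\log R},\qquad x_k\le C\sqrt{kR}\,\log R .$$
Put
$$S=\sum_j\operatorname{sgn}(\bar F_j)1_{\{|\bar F_j|\ge x_k\}},\qquad q=\sum_j\mathbb P(|\bar F_j|\ge x_k).$$
Then $\mathbb E|S|\le q$, $\mathbb ES^2\le q+q^2$ and $\mathbb E[F_RS]\ge x_kq$. By Lemma 11,
$$q\ge c\,R^{-1/2}\,\Gamma^k(\log R)^{-5}.$$
Apply Lemma 10 with $W=F_R/\sigma_R$ and $K=\log R$. The term $e^{-K^2/2}$ is negligible, so
$$\log(\sqrt R\,D_R)\ge(\log\Gamma+o(1))\frac{\log R}{\log\log R}.$$
Letting $\Gamma\uparrow(t/t_*)^2$ completes the proof of Theorem 3. ∎
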